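\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\begin{center}
{\Large Bayesian predictive densities that are minimax\\[3pt] up to constants at all sample sizes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
Exchangeability, fixed point, Kullback--Leibler divergence, latent information prior, multinomial model

\begin{center}
{\bf Summary}
\end{center}

We study prediction of the next observation under Kullback--Leibler loss in a general dominated i.i.d.\ model. If the minimax risk $r_N$ tends to zero, then there is a single prior, independent of $N$, whose Bayesian predictive density has maximum risk at most $C(r_{\lceil N/256\rceil}+1/N)$ for every $N\ge128$. The constant $C$ is absolute, and no smoothness, finite dimension or bound on likelihood ratios is assumed. A single prior also matches any given prediction rule, at every parameter value, to within an absolute constant in total risk over each dyadic block of sample sizes. Both results come from a fixed point theorem that calibrates predictive tests at all sample sizes without a union bound. Some loss is unavoidable: for the multinomial model on the whole simplex, no prior is asymptotically minimax. In the binomial case, Krichevskiy's beta prior is asymptotically the best of all priors.

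\section{Introduction}

Let $X_1,X_2,\ldots$ be independent observations from a density $p_\theta$ with respect to a probability measure $\mu$ on a measurable space $\mathcal X$. A $\sigma$-finite dominating measure can always be replaced by an equivalent probability measure. We identify $\theta$ with $p_\theta$, take the parameter space $\Theta$ to be a closed separable subset of $L^1(\mu)$, and fix a jointly measurable version of $p_\theta(x)$. Write $X^N=(X_1,\ldots,X_N)$ and $p_\theta(x^N)=\prod_{i\le N}p_\theta(x_i)$.

A predictive density $q(y;x^N)$ for $X_{N+1}$ has risk
\[
R_N(\theta,q)=\E_\theta\, D\bigl(p_\theta\,\|\,q(\cdot\,;X^N)\bigr),
\qquad D(p\|q)=\int p\log\frac pq\,\dd\mu .
\]
The minimax risk
\[
r_N=\inf_q\sup_{\theta\in\Theta}R_N(\theta,q)
\]
is nonincreasing in $N$. Passing from a model to its closure does not change $r_N$, because $R_N(\cdot,q)$ is lower semicontinuous. A prior $\pi$ on $\Theta$ has marginal densities and Bayesian predictive densities
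\[
p_\pi(x^N)=\int p_\theta(x^N)\,\pi(\dd\theta),
\qquad
p_\pi(y\mid x^N)=\frac{p_\pi(x^N,y)}{p_\pi(x^N)} .
\]

For a finite sample space and a fixed $N$, minimax predictive densities can be constructed from latent information priors \citep{K11}. These priors depend on $N$, so the resulting predictions are not in general updates of one another by Bayes' rule. An objective prior should be chosen once. \citet{K12} found such a prior for the multinomial model with $k$ categories: the Dirichlet prior with parameter $1+1/\sqrt6$ is minimax up to $\mathrm o(N^{-2})$ on suitable subsets that exhaust the interior of the simplex. This leaves two questions. How well can one prior do on a whole parameter space, including its boundary and its singular points? And what holds for other models?

We answer them under the following condition:
\begin{equation}
\text{$\Theta$ is compact, or }\lim_{N\to\infty}r_N=0. \tag{A}
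\end{equation}
Our main result is that there is a prior $\pi$ with
\begin{equation}\label{main}
\sup_{\theta\in\Theta}R_N(\theta,p_\pi)\le C\Bigl(r_{\lceil N/256\rceil}+\frac1N\Bigr)
\qquad\text{for every }N\ge128 .
\end{equation}
Throughout, $C$ denotes an absolute constant whose value may change between occurrences. Thus every polynomial minimax rate that is not faster than $1/N$ is attained by the ordinary Bayesian predictive density of one prior.

The factor $C$ cannot be replaced by $1+\mathrm o(1)$. For the multinomial model, $Nr_N\to(k-1)/2$ \citep{BS04}, whereas we prove that every prior satisfies
\begin{equation}\label{mainlower}
\limsup_{N\to\infty}N\sup_\theta R_N(\theta,p_\pi)\ge\frac{k-1}2+0.00922\ldots .
\end{equation}
This bound is attained for $k=2$. \citet{Kr98} found the binomial constant by optimizing within the symmetric beta priors.

Asymptotically minimax priors for smooth parametric models are studied by \citet{A06} and \citet{SDG06}. For general models, the available bounds concern the cumulative risk $\sum_{N<n}R_N$. They give a bound at a single sample size only after the predictive densities are averaged over $N$ \citep{B87,YB99}, and this average is not in general Bayesian. \citet{GK11} posed the passage from cumulative to individual risk as an open problem. The closest general result is that of \citet{R19}: for finite alphabets, even with dependent data, one prior matches the cumulative risk of any predictor up to $\mathrm O(\log n)$. Such a bound allows the risk to be large at particular sample sizes, which \eqref{main} rules out.

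Our method belongs to a line of fixed point arguments that turn a property holding on average under every prior into a property holding at every point. Examples are the neutral measures of \citet{L76} and the priors with frequentist coverage of \citet{MN16} and \citet{DRS20}. Those arguments treat one test or one sample size, and applying them to a weighted sum over sample sizes gives bounds that deteriorate as $N$ grows. The new ingredient here is a transfer of prior mass that repairs one sample size while being almost invisible at much smaller ones. Moving mass at all scales is also the idea behind the construction of doubling measures by \citet{VK88}, although our transfers are defined through data and not through a metric.

Section 2 proves the calibration theorem. Section 3 deduces \eqref{main} and a comparison with arbitrary prediction rules. Section 4 proves \eqref{mainlower}, and Section 5 discusses what remains open.

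\section{Calibration of predictive tests}

Let $\Pb_\pi$ and $\E_\pi$ refer to the joint law of $\theta\sim\pi$ and the observations. Put $n_*=0$ if $\Theta$ is compact, and $n_*=1+\min\{n:r_n<\infty\}$ otherwise.

A \emph{test family} assigns to each $n\in\{1,2,4,\ldots\}$ and each prior $\pi$ a nonnegative statistic $V_n^\pi=V_n^\pi(X^{5n})$ with the following two properties.
\begin{description}
\item[(T1)] If $\pi$ has finite support, then $\E_\pi[V_n^\pi\mid X^n]\le1$ almost surely.
\item[(T2)] Suppose that $\pi,\pi_1,\pi_2,\ldots$ are priors, $c>0$, and $p_{\pi_l}(x^N)\to c\,p_\pi(x^N)$ almost everywhere for every $N\ge n_*$. Then $V_n^{\pi_l}\to V_n^\pi$, $\Pb_\pi$-almost surely, for every $n$.
\end{description}
By (T1), $V_n^\pi$ is a conditional e-variable: a large value is evidence against the prediction that $\pi$ makes after $n$ observations. Property (T2) is a continuity condition. A statistic defined by a formula is set to zero where a denominator vanishes.

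\begin{theorem}\label{cal}
Assume {\rm(A)}. For every test family there is a prior $\pi$ such that the law of $X^N$ under $\Pb_\theta$ is absolutely continuous with respect to its law under $\Pb_\pi$ for all $\theta$ and $N$, and
\[
\Pb_\theta(V_n^\pi>t)\le12000\,t^{-1/5}
\]
for all $\theta\in\Theta$, $n\in\{1,2,4,\ldots\}$ and $t>0$.
\end{theorem}

The bound does not depend on $n$, $\theta$ or the model. The proof needs two lemmas. All lemmas are proved in the Appendix.

\begin{lemma}\label{sym}
Let $\xi_1,\ldots,\xi_L$ be bounded nonnegative i.i.d.\ random variables with average $\bar\xi$. Let $\varphi$ be any $[0,1]$-valued random variable on the same space. Then
\[
\E\varphi\cdot\E\xi_1\le\E\Bigl[\bar\xi\varphi+\frac2L\Bigl(\sum_{l=1}^L\xi_l^2\Bigr)^{1/2}\Bigr].
\]
\end{lemma}

\begin{lemma}\label{compact}
Assume {\rm(A)}. Every sequence of priors has a subsequence $\pi_l$ for which there is a measure $\pi'$ on $\Theta$, of total mass at most one, such that $p_{\pi_l}(x^N)\to p_{\pi'}(x^N)$ almost everywhere for every $N\ge n_*$.
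\end{lemma}

\begin{proof}[Proof of Theorem \ref{cal}]
Let $\theta_1,\theta_2,\ldots$ be dense in $\Theta$ and put $w_\infty=\sum_i2^{-i}\delta_{\theta_i}$. In Steps 1--4 we fix $M$ and work on $\Theta_M=\{\theta_1,\ldots,\theta_M\}$. Let $w=w_M$ be $w_\infty$ conditioned on $\Theta_M$.

\medskip\noindent
\emph{Step 1: a stationary prior.}
Let $\alpha=(j,s)$ range over $\{0,\ldots,M\}^2$, and put
\[
m_\alpha=\lfloor2^{j-s}\rfloor,\qquad \tau_s=B\,2^{-s/5},\qquad B=5000 .
\]
Let $K>0$ be a constant to be chosen in Step 4. For a strictly positive prior $\pi$ on $\Theta_M$, define
\[
\varphi_\alpha=\min\{1,2^{-s}V_{2^j}^\pi\},\qquad
f_\alpha(\theta)=K(\E_\theta\varphi_\alpha-\tau_s)_+,\qquad
g_\alpha=\E_\pi[f_\alpha(\theta)\mid X^{m_\alpha}] .
\]
Both $f_\alpha$ and $g_\alpha$ take values in $[0,K]$, and $g_\alpha$ is constant when $m_\alpha=0$. Set
\[
v_\pi(\theta)=w(\theta)-\pi(\theta)+\pi(\theta)\sum_\alpha\{f_\alpha(\theta)-\E_\theta g_\alpha\}.
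\]
The term with index $\alpha$ adds mass where the test $\varphi_\alpha$ rejects too often. It removes the same amount according to the posterior, given $m_\alpha$ observations drawn from the added mass. In particular, $\sum_\theta v_\pi(\theta)=0$.

By (T2) and dominated convergence, $v_\pi$ is continuous in $\pi$. With $\kappa=\{1+K(M+1)^2\}^{-1}$ we have $\pi+\kappa v_\pi\ge\kappa w$. Hence $\pi\mapsto\pi+\kappa v_\pi$ maps the compact convex set of priors $\pi\ge\kappa w$ into itself. Brouwer's theorem gives a prior $\pi\ge\kappa w$ with
\begin{equation}\label{stat}
w(\theta)+\pi(\theta)\sum_\alpha f_\alpha(\theta)=\pi(\theta)\Bigl\{1+\sum_\alpha\E_\theta g_\alpha\Bigr\}
\qquad(\theta\in\Theta_M).
\end{equation}
Fix this $\pi$. Write $\|\cdot\|$ for the norm of $L^2(\Pb_\pi)$, and put $G_\alpha=\|g_\alpha\|$.

\medskip\noindent
\emph{Step 2: transfers based on long samples are nearly invisible in short samples.}
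Let $N\ge1$, let $u\ge0$ be a bounded function of $X^N$, and put $F(\theta)=\E_\theta u$. Then $\|F\|\le\|u\|$. Multiplying \eqref{stat} by $F$ and summing gives
\begin{equation}\label{bal}
\E_wu+\sum_\alpha\E_\pi[f_\alpha F]=\E_\pi F+\sum_\alpha\E_\pi[g_\alpha F].
\end{equation}
If $m_\alpha\le N$, we use $\E_\pi[g_\alpha F]\le G_\alpha\|u\|$. If $m_\alpha>N$, let $\bar u$ be the average of $u$ over $\lfloor m_\alpha/N\rfloor$ disjoint blocks of $X^{m_\alpha}$. Then $\E_\pi[f_\alpha F]=\E_\pi[f_\alpha\bar u]=\E_\pi[g_\alpha\bar u]$. The blocks are independent given $\theta$, so
\[
\E_\pi[g_\alpha F]-\E_\pi[f_\alpha F]=\E_\pi[g_\alpha(F-\bar u)]
\le G_\alpha\|u\|\min\{1,(2N/m_\alpha)^{1/2}\}.
\]
Substitution in \eqref{bal} yields
\begin{equation}\label{vis}
\E_wu+\sum_{\alpha:\,m_\alpha\le N}\E_\pi[f_\alpha u]\le\Gamma(N)\|u\|,
\end{equation}
where
\[
\Gamma(N)=1+\sum_{\alpha=(j,s)}G_\alpha\min\{1,(2^{s-j+1}N)^{1/2}\}.
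\]

\medskip\noindent
\emph{Step 3: the transfers are small.}
Fix $\alpha=(j,s)$ and put $n=2^j$. The sample $X^n$ contains $L=2^s$ disjoint blocks of length $m_\alpha$, which are empty if $s>j$. Let $\xi_1,\ldots,\xi_L$ be the values of $g_\alpha$ on these blocks, and define
\[
u=\bar\xi\varphi_\alpha+\frac2L\Bigl(\sum_l\xi_l^2\Bigr)^{1/2}.
\]
This is a bounded function of $X^{5n}$. The average $\bar\xi$ depends only on $X^n$, and (T1) gives $\E_\pi[\varphi_\alpha^2\mid X^n]\le2^{-s}$. Thus $\|\bar\xi\varphi_\alpha\|\le2^{-s/2}G_\alpha$. The second term of $u$ has norm $2\cdot2^{-s/2}G_\alpha$, so $\|u\|\le3\cdot2^{-s/2}G_\alpha$.

If $f_\alpha(\theta)>0$, then $\E_\theta\varphi_\alpha>\tau_s$, and Lemma \ref{sym} gives $\tau_s\E_\theta g_\alpha\le\E_\theta u$. By \eqref{vis},
\[
\tau_sG_\alpha^2=\tau_s\E_\pi[f_\alpha g_\alpha]\le\E_\pi[f_\alpha u]\le3\cdot2^{-s/2}G_\alpha\,\Gamma(5n).
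\]
Therefore
\begin{equation}\label{contr}
G_\alpha\le3B^{-1}2^{-3s/10}\,\Gamma(5\cdot2^j).
\end{equation}

Put $\Gamma_*=\sup_{N\ge1}N^{-1/4}\Gamma(N)$, which is finite. Summing two geometric series shows that, for every $A>0$,
\[
\sum_{j\in\mathbb Z}2^{j/4}\min\{1,(A2^{-j})^{1/2}\}\le\frac{2A^{1/4}}{1-2^{-1/4}}\le13A^{1/4}.
\]
Insert \eqref{contr} into the definition of $\Gamma$ and take $A=2^{s+1}N$. Since $\sum_{s\ge0}2^{-s/20}<30$, we obtain
\[
\Gamma(N)\le1+\frac{39}B(10N)^{1/4}\,\Gamma_*\sum_{s\ge0}2^{-s/20}\le1+\frac12\Gamma_*N^{1/4}.
\]
Hence $\Gamma_*\le1+\Gamma_*/2$, that is,
\begin{equation}\label{gam}
\Gamma(N)\le2N^{1/4}\qquad(N\ge1).
\end{equation}

\medskip\noindent
\emph{Step 4: choice of $K$.}
By \eqref{contr} and \eqref{gam}, each $G_\alpha$ has an upper bound that does not depend on $K$. From \eqref{stat} and the Cauchy--Schwarz inequality,
\[
w(\theta)\le\pi(\theta)^{1/2}\Bigl(1+\sum_\alpha G_\alpha\Bigr).
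\]
So $\min_{\theta\in\Theta_M}\pi(\theta)$ has a positive lower bound that does not depend on $K$. Moreover,
\[
K\pi(\theta)(\E_\theta\varphi_\alpha-\tau_s)_+\le\E_\pi f_\alpha=\E_\pi g_\alpha\le G_\alpha .
\]
For sufficiently large $K$ it follows that $\E_\theta\varphi_\alpha\le2\tau_s$ for all $\theta\in\Theta_M$ and all $\alpha$. Denote the corresponding prior by $\pi_M$. Then
\begin{equation}\label{finite}
\Pb_\theta(V_{2^j}^{\pi_M}\ge2^s)\le2B\,2^{-s/5}\qquad(\theta\in\Theta_M,\ 0\le j,s\le M).
\end{equation}
Also, \eqref{vis} and \eqref{gam}, applied to the bounded function $u=p_{w_M}(X^N)/p_{\pi_M}(X^N)$, give
\begin{equation}\label{chi}
\int\frac{p_{w_M}(x^N)^2}{p_{\pi_M}(x^N)}\,\dd\mu^N\le4N^{1/2}\qquad(N\ge1).
\end{equation}

\medskip\noindent
\emph{Step 5: passage to $\Theta$.}
Apply Lemma \ref{compact} to $\pi_1,\pi_2,\ldots$ and let $\pi'$ be the resulting measure. By \eqref{chi} and Fatou's lemma, for all large $N$ we have $p_{\pi'}(x^N)>0$ almost everywhere on the set where $p_{w_\infty}(x^N)>0$. In particular $\pi'\ne0$, and we let $\pi$ be its normalization.

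An event in $X^N$ that is null under $\Pb_\pi$ is thus null under every $\Pb_{\theta_i}$. The probability of a fixed event in $X^N$ is continuous in $\theta$, so the event is null under every $\Pb_\theta$. This proves the absolute continuity for large $N$, and hence for all $N$.

By (T2), \eqref{finite} and Fatou's lemma,
\[
\Pb_\theta(V_{2^j}^\pi>2^s)\le2B\,2^{-s/5}\qquad(j,s\ge0)
\]
for each $\theta=\theta_i$, and by continuity for every $\theta$. For $t\ge1$, choose $s$ with $2^s\le t<2^{s+1}$ and use $2^{6/5}B<12000$. For $t<1$ the assertion is trivial.
\end{proof}

\section{Minimax predictive densities}

\begin{theorem}\label{minimax}
There is an absolute constant $C$ with the following property. For every model satisfying {\rm(A)}, there is a prior $\pi$ on $\Theta$ such that
\[
\sup_{\theta\in\Theta}R_N(\theta,p_\pi)\le C\Bigl(r_{\lceil N/256\rceil}+\frac1N\Bigr)
\qquad\text{for all }N\ge128 .
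\]
\end{theorem}

Before the proof we record some consequences.

\begin{corollary}
In each of the following cases, one prior on $\Theta$ gives the stated bound for $\sup_\theta R_N(\theta,p_\pi)$.
\begin{enumerate}
\item If $0<\gamma\le1$ and $r_N\le KN^{-\gamma}$ for all $N\ge1$, the bound is $C(K+1)N^{-\gamma}$ for $N\ge128$.
\item If $\Theta$ is any closed submodel of the multinomial model with $k$ categories, the bound is $Ck/N$ for $N\ge128$.
\item If $\Theta$ consists of all mixtures of $M\ge2$ arbitrary known densities, the bound is $CM/N$ for $N\ge256M$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first case is immediate. In the second, the add-one rule has risk at most $\log\{1+(k-1)/(N+1)\}$ on the whole simplex \citep{BFSS02}. In the third, $r_N\le CM/N$ for $N\ge M$ \citep{CLMQZ26}.
\end{proof}

The second case includes latent class models and other models with singularities.

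Let $h^2(p,q)=\int(\sqrt p-\sqrt q)^2\dd\mu$. We use the standard facts that $h$ is a metric, that $h^2$ is convex in each argument, and that $h^2(p,q)\le\min\{D(p\|q),2\}$. We interpret $\log_+(q/v)$ as zero when $q=0$, and $0\cdot\infty$ as zero.

Three more lemmas are needed. Lemma \ref{median} is the median device for boosting confidence; see \citet{HS16}. Lemma \ref{chung} is a localized form of the maximal inequality of \citet{C61}.

\begin{lemma}\label{median}
Let $n=64n'$ with $n'\ge1$, let $r_{n'}<a<\infty$, and put $b=\min\{a,1\}$. There is a predictive density $\hat q$ based on $X^n$ such that, for all $\theta$ and $t>0$,
\[
R_n(\theta,\hat q)\le47a,\qquad
\Pb_\theta\bigl\{h^2(p_\theta,\hat q(\cdot\,;X^n))\ge t\bigr\}\le C(b/t)^{24}.
\]
\end{lemma}

\begin{lemma}\label{pointwise}
For any probability densities $p,q,v$,
\[
D(p\|v)\le2D(p\|q)+9h^2(q,v)+\int p\log_+\frac q{4v}\,\dd\mu .
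\]
\end{lemma}

\begin{lemma}\label{chung}
Let $\pi$ have finite support, and let $q$ be a density determined by $X^n$. Put
\[
\zeta(y)=\max_{2n\le N\le4n}\log_+\frac{q(y)}{4p_\pi(y\mid X^N)} .
\]
Then, for $t\ge0$ and $l\ge1$,
\[
\Pb_\pi\{\zeta(X_{4n+l})>t\mid X^{2n}\}\le e^{-t}\,\E_\pi[h^2(p_\theta,q)\mid X^{2n}].
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{minimax}]
We construct a test family whose calibration forces the risk to be small. Let $n=64n'$, where $n'$ is a power of two with $r_{n'}<\infty$. For all other $n$, put $V_n^\pi=0$. Let
\[
a=r_{n'}+1/n',\qquad b=\min\{a,1\},
\]
and take $\hat q$ from Lemma \ref{median}. Let $q$ and $q'$ be its values on $X_1,\ldots,X_n$ and on $X_{n+1},\ldots,X_{2n}$, respectively. Put
\[
d=h^2(p_\theta,q),\qquad S=b+h^2(q,q').
\]
Write $\|\cdot\|_{r,\theta}$ for the norm of $L^r(\Pb_\theta)$. Lemma \ref{median} and the triangle inequality give
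\begin{equation}\label{dS}
\|d\|_{4,\theta}+\|S\|_{4,\theta}\le Cb .
\end{equation}

If $h^2(p_\theta,q')<d/4$, then $h^2(q,q')>d/4$, and so $d/S\le4$. Given $X^n$, the opposite event has probability at most $C(4b/d)^{24}$, and on it $d/S\le d/b$. Hence $\E_\theta[(d/S)^{24}\mid X^n]\le C$ for every $\theta$. Consequently, for every prior $\pi$,
\begin{equation}\label{cond}
\E_\pi[(d/S)^{24}\mid X^n]\le C .
\end{equation}

\medskip\noindent
\emph{The tests.}
Write $p_N=p_\pi(\cdot\mid X^N)$. With $\zeta$ as in Lemma \ref{chung}, define
\[
U=\max_{2n\le N\le4n}h^2(q,p_N),\qquad
W=\max_{1\le l\le\lceil1/b\rceil}\zeta(X_{4n+l}).
\]
Since $\lceil1/b\rceil\le n$, both are functions of $X^{5n}$.

Suppose that $\pi$ has finite support. By convexity, $h^2(q,p_N)\le\E_\pi[d\mid X^N]$. As $S$ depends only on $X^{2n}$, Doob's inequality in $L^{24}$ and \eqref{cond} give
\[
\E_\pi[(U/S)^{24}\mid X^n]\le C .
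\]
By Lemma \ref{chung} and $\lceil1/b\rceil\le2/b$,
\[
\E_\pi[e^{W/2}\mid X^{2n}]
=1+\int_0^\infty\tfrac12e^{t/2}\,\Pb_\pi(W>t\mid X^{2n})\,\dd t
\le1+\frac2b\,\E_\pi[d\mid X^{2n}].
\]
Multiplying by $b/S\le1$ and using \eqref{cond} gives $\E_\pi[(b/S)e^{W/2}\mid X^n]\le C$. Thus, for an absolute constant $C_1$, the statistics
\[
V_n^\pi=C_1^{-1}\bigl\{(U/S)^{24}+(b/S)e^{W/2}\bigr\}
\]
satisfy (T1).

To check (T2), note that $2n\ge n'+1\ge n_*$. Under the hypothesis of (T2), for $\Pb_\pi$-almost every sample and $2n\le N\le4n$, the densities $p_{\pi_l}(\cdot\mid X^N)$ converge almost everywhere to $p_\pi(\cdot\mid X^N)$. By Scheff\'e's lemma they converge in $L^1$, so $U$ converges. Their values at $X_{4n+1},\ldots,X_{5n}$ converge almost surely to positive limits, so $W$ converges too.

\medskip\noindent
\emph{The risk.}
Take $\pi$ from Theorem \ref{cal}, and fix $\theta$. The tail bound implies $\E_\theta(V_n^\pi)^{1/6}\le C$, so $\|U/S\|_{4,\theta}\le C$. Also $0\le W\le2\log_+(C_1V_n^\pi)+2\log(S/b)$. Together with \eqref{dS} and H\"older's inequality, these bounds give
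\begin{equation}\label{UW}
\|U\|_{2,\theta}\le Cb,\qquad\|W\|_{2,\theta}\le C .
\end{equation}

Let $2n\le N\le4n$. It remains to control the last term in Lemma \ref{pointwise}, namely
\[
T_N=\int p_\theta\log_+\frac q{4p_N}\,\dd\mu .
\]
On the set $H=\{p_N<q/4\}$ we have $q\le4(\sqrt q-\sqrt{p_N})^2$. Therefore
\[
\int_Hp_\theta\,\dd\mu\le2\int_Hq\,\dd\mu+2d\le8U+2d .
\]
Put $\gamma(t)=\int_{\{\zeta>t\}}p_\theta\,\dd\mu$. Then
\[
T_N\le\int_0^\infty\min\{8U+2d,\gamma(t)\}\,\dd t
\le(8U+2d+b)\int_0^\infty\min\{1,\gamma(t)/b\}\,\dd t .
\]
On the other hand,
\[
\Pb_\theta(W>t\mid X^{4n})=1-\{1-\gamma(t)\}^{\lceil1/b\rceil}\ge\tfrac12\min\{1,\gamma(t)/b\}.
\]
Hence $T_N\le2(8U+2d+b)\,\E_\theta[W\mid X^{4n}]$. By Lemma \ref{pointwise}, \eqref{dS}, \eqref{UW} and the Cauchy--Schwarz inequality,
\[
\E_\theta\max_{2n\le N\le4n}D(p_\theta\|p_N)\le94a+Cb\le C(r_{n'}+1/n').
\]

Finally, given $N\ge128$, choose the power of two $n'$ with $128n'\le N<256n'$. Then $2n\le N\le4n$ and $n'\ge\lceil N/256\rceil$. If $r_{n'}<\infty$, the last display proves the theorem for this $N$. Otherwise the asserted bound is infinite.
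\end{proof}

Theorem \ref{minimax} concerns the maximum risk at each sample size. If risks are summed over a dyadic block, the comparison can be made at each parameter value, with no multiplicative loss.

\begin{theorem}\label{block}
Assume {\rm(A)}, and let $q_N(y;x^N)$, $N\ge1$, be arbitrary predictive densities. There is a prior $\pi$ such that
\[
\sum_{N=n}^{2n-1}R_N(\theta,p_\pi)\le\sum_{N=n}^{2n-1}R_N(\theta,q_N)+52
\]
for every $\theta\in\Theta$ and every $n\in\{1,2,4,\ldots\}$ with $n\ge n_*$.
\end{theorem}

\begin{proof}
For $n\ge n_*$ put
\[
V_n^\pi=\prod_{N=n}^{2n-1}\frac{q_N(X_{N+1};X^N)}{p_\pi(X_{N+1}\mid X^N)},
\]
and put $V_n^\pi=0$ for $n<n_*$. This is a likelihood ratio conditional on $X^n$, so (T1) holds. Property (T2) is immediate. Take $\pi$ from Theorem \ref{cal}. If the sum on the right side of the assertion is finite, then the difference of the two sums is
\[
\E_\theta\log V_n^\pi\le\int_0^\infty\min\{1,12000e^{-t/5}\}\,\dd t=5(1+\log12000)<52 .
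\qedhere
\]
\end{proof}

The average of two test families is a test family. Hence one prior satisfies both Theorems \ref{minimax} and \ref{block}, with larger absolute constants.

\section{The multinomial model}

Let $\mathcal X=\{1,\ldots,k\}$ with $k\ge2$, and let $\Theta$ be the closed simplex. For $\beta>0$ and $\lambda>0$ define
\[
\rho_\beta(\lambda)=\beta+\lambda\sum_{x=0}^\infty\frac{e^{-\lambda}\lambda^x}{x!}\log\frac\lambda{x+\beta},
\qquad
\beta_*=\inf_{\beta>0}\sup_{\lambda>0}\rho_\beta(\lambda).
\]
\citet{Kr98} showed that, for $k=2$ and the prior $\mathrm{Beta}(\beta,\beta)$, $N$ times the maximum risk converges to $\sup_\lambda\rho_\beta(\lambda)$. He also showed that $\beta_*=0.50922\ldots$, and that the infimum is attained at $\beta=\beta_*$.

The gap between $\beta_*$ and $1/2$ comes from two competing requirements. We have $\rho_\beta(0+)=\beta$, while as $\lambda\to\infty$,
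\[
\rho_\beta(\lambda)=\frac12+\frac{6\beta^2-12\beta+5}{12\lambda}+\mathrm O(\lambda^{-2}).
\]
The quadratic is the one whose larger root gives the prior of \citet{K12}, and it is positive for $\beta\le1/2$. The next theorem shows that no prior, however irregular, avoids this conflict.

\begin{theorem}\label{lower}
For every prior $\pi$ on the simplex,
\[
\limsup_{N\to\infty}N\sup_\theta R_N(\theta,p_\pi)\ge\frac{k-2}2+\beta_*>\frac{k-1}2 .
\]
For $k=2$, the prior $\mathrm{Beta}(\beta_*,\beta_*)$ attains the lower bound.
\end{theorem}

\begin{proof}
The last statement is Krichevskiy's result. For the inequality, let $\ell$ denote the limit superior and assume that $\ell<\infty$. Then $\pi$ charges the interior of the simplex. Otherwise, a sample with positive marginal probability and a maximal set of observed categories would give predictive probability zero to a missing category. Such samples exist for all large $N$, and the risk at interior points would be infinite. So all marginal probabilities below are positive.

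Let $\eta$ be uniformly distributed on the simplex of the categories $2,\ldots,k$. Given $\eta$, let $Z_1,Z_2,\ldots$ be i.i.d.\ from $\eta$. Write $m(x,Z^n)$ for the marginal probability under $\pi$ of the sequence consisting of $x$ ones followed by $Z^n$. With expectations over $\eta$ and $Z$, define
\[
L_n(x)=\E\log\frac{\prod_{i\le n}\eta_{Z_i}}{m(x,Z^n)},
\]
\[
A_n(x)=L_{n+1}(x)-L_n(x),\qquad B_n(x)=L_n(x+1)-L_n(x).
\]
These definitions give the identity
\begin{equation}\label{exch}
A_n(x+1)-A_n(x)=B_{n+1}(x)-B_n(x).
\end{equation}

Let $\hat t$ be the predictive probability of category 1 given $(x,Z^n)$. Let $\hat\eta$ be the predictive distribution conditioned on the other categories. By exchangeability,
\[
B_n(x)=-\E\log\hat t,\qquad A_n(x)=\E D(\eta\|\hat\eta)-\E\log(1-\hat t).
\]
The term $\E D(\eta\|\hat\eta)$ is at least the Bayes risk of the uniform prior on $k-1$ categories. At each interior point, the risk of its Bayes rule is $\kappa/n+\mathrm O(n^{-2})$, where $\kappa=(k-2)/2$; see Section 2 of \citet{K12}. By Fatou's lemma, the Bayes risk is at least $\{\kappa-\mathrm o(1)\}/n$. Also $-\E\log(1-\hat t)\ge\E\hat t\ge e^{-B_n(x)}$. Putting $a_n(x)=nA_n(x)$ and $b_n(x)=B_n(x)-\log n$, we obtain
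\begin{equation}\label{ab}
a_n(x)\ge e^{-b_n(x)}+\kappa-\mathrm o(1).
\end{equation}

Now take $\theta=(t,(1-t)\eta)$ and average over $\eta$. Given that exactly $x$ of the $N$ observations equal 1, the expected loss is
\[
t\log t+(1-t)\log(1-t)+tB_{N-x}(x)+(1-t)A_{N-x}(x)\ge0 .
\]
For $t=\lambda/N$ with $\lambda$ and $x$ fixed, $N$ times this expression equals
\begin{equation}\label{scaled}
\lambda\log\lambda-\lambda+\lambda b_{N-x}(x)+\{1+\mathrm o(1)\}a_{N-x}(x)+\mathrm o(1).
\end{equation}
The probability of $x$ ones converges to $e^{-\lambda}\lambda^x/x!>0$. Since $\ell<\infty$, the expression \eqref{scaled} is bounded above. Taking $\lambda=1$ and using \eqref{ab}, we see that $b_n(x)$ is bounded in $n$ for each $x$, and then so is $a_n(x)$.

By a diagonal argument, there is a sequence $M\to\infty$ along which the logarithmic averages
\[
\frac1{\log M}\sum_{n=1}^M\frac{a_n(x)}n,\qquad\frac1{\log M}\sum_{n=1}^M\frac{b_n(x)}n
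\]
converge for all $x$. Call their limits $\bar a(x)$ and $\bar b(x)$. Summing \eqref{exch} over $n\le M$ gives
\[
\sum_{n=1}^M\frac{a_n(x+1)-a_n(x)}n=B_{M+1}(x)-B_1(x)=\log M+\mathrm O(1).
\]
Thus $\bar a(x+1)=\bar a(x)+1$, so $\bar a(x)=\kappa+x+\beta$ for some real $\beta$. By \eqref{ab} and Jensen's inequality, $e^{-\bar b(x)}\le x+\beta$. In particular, $\beta>0$.

In the averaged risk, keep only the terms with $x\le J$; the other terms are nonnegative. Take logarithmic averages over $N$, which are not affected by a fixed shift of a bounded sequence. From \eqref{scaled} we obtain
\[
\ell\ge\sum_{x=0}^J\frac{e^{-\lambda}\lambda^x}{x!}
\Bigl\{\lambda\log\frac\lambda{x+\beta}-\lambda+x+\beta+\kappa\Bigr\}.
\]
Letting $J\to\infty$ gives $\ell\ge\kappa+\rho_\beta(\lambda)$ for every $\lambda>0$. Hence $\ell\ge\kappa+\beta_*$.
\end{proof}

In the other direction, apply Theorem \ref{block} to the rule of \citet{BS04}, whose maximum risk is $(k-1)/(2N)+\mathrm o(1/N)$. This gives a prior on the simplex with
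\[
\limsup_{j\to\infty}\ \sup_\theta\sum_{N=2^j}^{2^{j+1}-1}R_N(\theta,p_\pi)\le\frac{k-1}2\log2+52 .
\]
Over dyadic blocks, the cost of using one prior is therefore bounded independently of $k$.

\section{Discussion}

Theorems \ref{minimax} and \ref{lower} describe the cost of choosing a prior before the sample size is known. Apart from the term $1/N$, the cost is at most a constant factor in risk and in sample size. It is positive even for Bernoulli trials, where the best prior exceeds the minimax risk by the asymptotic factor $2\beta_*=1.0184\ldots$. In particular, the asymptotic minimaxity found by \citet{K12} on subsets of the simplex has no counterpart on the whole simplex, for any choice of prior.

The priors in Section 3 come from a fixed point theorem, and the proof gives no efficient way to compute them. The constants are large and have not been optimized. The reduction of the sample size in Theorem \ref{minimax} matters only when $r_N$ falls abruptly, and the term $1/N$ matters only when $r_N$ is of smaller order. We do not know whether either can be removed. Two further problems remain open: the optimal constant in Theorem \ref{lower} for $k\ge3$, and whether the comparison at each $\theta$ in Theorem \ref{block} has a version, up to constant factors, at each individual sample size.

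\appendix
\section{Proofs of lemmas}

\begin{proof}[Proof of Lemma \ref{sym}]
Since $0\le\varphi\le1$, we have $\E\varphi\cdot\E\xi_1\le\E[\bar\xi\varphi]+\E|\bar\xi-\E\xi_1|$. Let $\varepsilon_l$ be independent random signs. Symmetrization and the Cauchy--Schwarz inequality give
\[
\E|\bar\xi-\E\xi_1|\le\frac2L\E\Bigl|\sum_l\varepsilon_l\xi_l\Bigr|
\le\frac2L\E\Bigl(\sum_l\xi_l^2\Bigr)^{1/2}.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{compact}]
If $\Theta$ is compact, take a weakly convergent subsequence. The map $\theta\mapsto p_\theta(x^N)$ into $L^1(\mu^N)$ is continuous, so the marginal densities converge in $L^1$. A diagonal subsequence converges almost everywhere for every $N$.

Now suppose that $\Theta$ is not compact, so that $r_N\to0$. Put $n=n_*-1$ and choose $q$ with $\rho=\sup_\theta R_n(\theta,q)<\infty$. For $L\ge1$ and $\eta>0$, let
\[
A_L=\{x^{n+1}:q(x_{n+1};x^n)\le L\},\qquad
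\Theta'=\{\theta:\Pb_\theta(X^{n+1}\in A_L)\ge\eta\}.
\]
We claim that the closed set $\Theta'$ is compact.

Let $\theta\in\Theta'$. We have $\E_\theta\log_+\{p_\theta(X_{n+1})/q(X_{n+1};X^n)\}\le\rho+1$. With $t=2(\rho+1)/\eta$, Markov's inequality gives $\Pb_\theta\{p_\theta(X_{n+1})\le Le^t\}\ge\eta/2$. Hence
\[
c_\theta:=\int\min\{p_\theta,1\}\,\dd\mu\ge c:=\frac\eta{2Le^t}.
\]
The probability density $s_\theta(x^n)=c_\theta^{-n}\prod_{i\le n}\min\{p_\theta(x_i),1\}$ is at most $c^{-n}\min\{p_\theta(x^n),1\}$. Put
\[
Q(y)=\int q(y;x^n)\,\dd\mu^n,\qquad Q_\theta(y)=\int q(y;x^n)s_\theta(x^n)\,\dd\mu^n .
\]
Then $Q\ge c^nQ_\theta$, and $D(p_\theta\|Q_\theta)\le c^{-n}\rho$ by convexity. Thus
\[
D(p_\theta\|Q)\le K:=c^{-n}\rho+n\log(1/c)\qquad(\theta\in\Theta').
\]

Given $\varepsilon>0$, choose $m\ge1$ and $q'$ with $\sup_\theta R_m(\theta,q')\le\varepsilon^2/2$. The event $H_\theta=\{h(p_\theta,q'(\cdot\,;X^m))\le\varepsilon\}$ has $\Pb_\theta$-probability at least $1/2$. For $\theta\in\Theta'$, the data processing inequality gives
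\[
mK\ge\tfrac12\log\frac1{Q^m(H_\theta)}-\log2 ,
\]
where $Q^m$ is the product law with density $Q$ in each coordinate. So $Q^m(H_\theta)$ is bounded below uniformly on $\Theta'$. These events are disjoint for parameters more than $2\varepsilon$ apart. Hence $\Theta'$ is totally bounded in $h$, and therefore in $L^1$. This proves the claim.

The open sets $\{\theta:\Pb_\theta(X^{n+1}\in A_L)>1/2\}$, $L=1,2,\ldots$, cover $\Theta$ and have compact closures. Thus $\Theta$ is locally compact, and a subsequence of the priors converges vaguely to a measure $\pi'$ of mass at most one. For $N\ge n+1$, the map
\[
\theta\mapsto p_\theta(x^N)1_{A_L}(x^{n+1})\in L^1(\mu^N)
\]
is continuous, and by the claim it vanishes at infinity. By a partition of unity, it is a uniform limit of finite sums $\sum_i\chi_i(\theta)v_i$, with $\chi_i$ continuous and compactly supported and $v_i\in L^1(\mu^N)$. Its integrals therefore converge in $L^1$. Since $A_L$ increases to the whole space, a diagonal subsequence in $L$ and $N$ gives the assertion.
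\end{proof}

\begin{proof}[Proof of Lemma \ref{median}]
Apply a predictive density with maximum risk at most $a$ to 47 disjoint blocks of length $n'$. This gives independent estimates $q_1,\ldots,q_{47}$ with $\E_\theta h^2(p_\theta,q_i)\le2b$. For each $i$, consider the smallest closed Hellinger ball centered at $q_i$ that contains at least 24 of the estimates. Let $\hat q$ be the first $q_i$ for which this radius is minimal. Since $D(p_\theta\|\hat q)\le\sum_iD(p_\theta\|q_i)$, the risk bound follows.

Suppose that at least 24 estimates are at distance less than $\varepsilon$ from $p_\theta$. Then the minimal radius is less than $2\varepsilon$, and the selected ball contains one of these estimates. So $h(p_\theta,\hat q)<3\varepsilon$. In the opposite case, at least 24 estimates are at distance $\varepsilon$ or more. This has probability at most $2^{47}(2b/\varepsilon^2)^{24}$. Take $9\varepsilon^2=t$.
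\end{proof}

\begin{proof}[Proof of Lemma \ref{pointwise}]
For nonnegative numbers put $\Phi(p,v)=p\log(p/v)-p+v\ge0$. It suffices to prove
\[
\Phi(p,v)\le2\Phi(p,q)+9(\sqrt q-\sqrt v)^2+p\log_+\frac q{4v}.
\]
The case $q=0$ is immediate. If $v\ge q/4>0$, then
\[
\Phi(p,v)=2\Phi(p,q)+\frac{(q-v)^2}v-\Phi(p,q^2/v)
\le2\Phi(p,q)+9(\sqrt q-\sqrt v)^2,
\]
because $(1+\sqrt{q/v})^2\le9$. If $v<q/4$, then $\Phi(p,v)\le\Phi(p,q/4)+p\log\{q/(4v)\}$. Apply the previous case to $q/4$ in place of $v$, and use $(\sqrt q-\sqrt{q/4})^2\le(\sqrt q-\sqrt v)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chung}]
All expectations in this proof are under $\Pb_\pi$, conditionally on $X^{2n}$. Fix $y$. The sequence $M_N=p_\pi(y\mid X^N)$ is the martingale $\E_\pi[p_\theta(y)\mid X^N]$. Let $\sigma$ be the first $N\in[2n,4n]$ with $M_N<e^{-t}q(y)/4$, or $\infty$ if there is none. Then $\{\zeta(y)>t\}=\{\sigma<\infty\}$, and on this event $q(y)/4\le(\sqrt{q(y)}-\sqrt{M_\sigma})^2$. Therefore
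\begin{align*}
\E[p_\theta(y);\,\sigma<\infty]&=\E[M_\sigma;\,\sigma<\infty]\\
&\le e^{-t}\,\E\bigl[(\sqrt{q(y)}-\sqrt{M_\sigma})^2;\,\sigma<\infty\bigr]\\
&\le e^{-t}\,\E\bigl(\sqrt{q(y)}-\sqrt{p_\theta(y)}\bigr)^2 .
\end{align*}
The last step is Jensen's inequality for the convex function $v\mapsto(\sqrt{q(y)}-\sqrt v)^2$. Given $\theta$ and $X^{4n}$, the observation $X_{4n+l}$ has density $p_\theta$. Integration over $y$ completes the proof.
\end{proof}

\end{document}
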